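# Reflexive dg algebras: two classification theorems and a proper counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which connective dg algebras are reflexive, and which coconnective dg algebras with semisimple $H^0$ are reflexive. This replaces the sufficient conditions of Booth, Goodbody and Opper by necessary and sufficient ones. It settles reflexivity for all ordinary algebras, and for the cochains and loop-space chains of every path connected space. We then show that semisimplicity cannot be dropped, by constructing a non-reflexive dg algebra whose cohomology is ten-dimensional and lies in degrees $0,1,2$. Thus proper dg algebras need not be reflexive.

## 1. Introduction

We work over a field $k$, with cohomological grading. Modules are right modules unless stated otherwise. For a dg algebra $A$, let $D_{\rm fd}(A)$ be the dg category of modules with finite-dimensional total cohomology. A *finite functor* on a dg category is a left dg module all of whose values have finite-dimensional total cohomology.

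Following Kuznetsov and Shinder [KS], $A$ is *reflexive* if
$$\operatorname{Perf}(A)^{\rm op}\longrightarrow\{\text{finite functors on }D_{\rm fd}(A)\},\qquad P\mapsto \operatorname{RHom}_A(P,-)\tag{1.1}$$
is an equivalence. The same definition applies to small dg categories.

We call $A$ *proper* if $\dim H^*A<\infty$, and *locally proper* if $\dim H^iA<\infty$ for each $i$. It is *connective* if $H^{>0}A=0$, and *coconnective* if $H^{<0}A=0$. "Semisimple" means semisimple Artinian.

### Previous results

For proper $A$ the functor (1.1) is fully faithful [KS]. Smooth proper dg categories are reflexive, and so are proper connective dg algebras ([KS] over perfect fields, [GRS] in general).

The strongest general criteria I know are those of Booth, Goodbody and Opper [BGO], which build on Keller–Nicolás [KN] and Fushimi [Fu]. They are also the criteria used in the recent paper [GG].

1. A locally proper connective dg algebra is reflexive [BGO, §3.4].
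2. A locally proper coconnective dg algebra with semisimple $H^0$ is reflexive if it is proper, or if its Koszul dual has finite-dimensional $H^0$. The second condition holds if it is smooth or has $H^1=0$ [BGO, §3.3].
3. Suppose $H^0A$ is finite-dimensional, and $A$ is either connective or coconnective with semisimple $H^0$. Then reflexivity is equivalent to derived completeness [BGO, §§3.3–3.4].
4. A commutative *noetherian* algebra is reflexive if and only if it is a finite product of complete local algebras with residue fields finite over $k$ [BGO, §4].
5. Let $X$ be path connected. Both $C^\bullet(X;k)$ and $C_\bullet(\Omega X;k)$ are reflexive if all $H_i(\Omega X;k)$ are finite-dimensional and $\pi_1X$ is trivial or a finite $p$-group, where $p=\operatorname{char}k$. By (2), $C^\bullet(X;k)$ is also reflexive if it is proper, or locally proper with $H^1=0$ [BGO, §7.2].

### New results

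**Theorem A.** *A coconnective dg algebra with semisimple $H^0$ is reflexive if and only if it is locally proper.*

A module $Y$ over a connective dg algebra is *pseudo-coherent* if for every $n$ there is a map $P\to Y$, with $P$ perfect, whose cone has cohomology only in degrees $\le -n$.

**Theorem B.** *Let $B$ be any connective dg algebra, let $\Lambda=H^0B$, and let $J$ be the Jacobson radical of $\Lambda$. Then $B$ is reflexive if and only if the following three conditions hold.*

* (B1) *$\Lambda/J$ is finite-dimensional.*
* (B2) *$\Lambda/J$ is pseudo-coherent as a left $B$-module.*
* (B3) *For every $i$, the map $H^iB\to\varprojlim_n H^iB/(H^iB)J^n$ is bijective.*

**Theorem C.** *Suppose $k$ is not algebraic over a finite field. There is a non-reflexive dg algebra $A$ with*
$$\dim H^0A=4,\qquad \dim H^1A=4,\qquad \dim H^2A=2,$$
*and no other cohomology. Moreover, $\operatorname{Perf}(A)$ has no fully faithful dg functor to a proper reflexive dg category.*

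To my knowledge, no proper dg algebra was previously known to be non-reflexive. Theorem C also shows that "semisimple" cannot be weakened to "Artinian" in (2) or in Theorem A, a possibility raised in [BGO, §6.1]. I do not know whether Theorem C holds over finite fields.

Theorems A and B hold over every field, and they give the sharp forms of (5) and (4).

**Corollary D.** *Let $X$ be a path connected space.*

1. *$C^\bullet(X;k)$ is reflexive if and only if every $H_i(X;k)$ is finite-dimensional.*
2. *$C_\bullet(\Omega X;k)$ is reflexive if and only if every $H_i(\Omega X;k)$ is finite-dimensional. In particular, reflexivity forces $\pi_1X$ to be finite.*

The first statement needs no hypothesis on $\pi_1X$ or $\Omega X$. It covers $S^1\times\mathbb{CP}^\infty$, for example, to which neither (2) nor (5) applies. In the second statement, the new direction is "only if".

**Corollary E.** *An ordinary $k$-algebra $\Lambda$ with radical $J$ is reflexive if and only if it is $J$-adically complete and $\Lambda/J$ is finite-dimensional and of type $FP_\infty$ as a left module. In particular:*

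1. *A left noetherian algebra is reflexive if and only if it is $J$-adically complete and $\dim\Lambda/J<\infty$.*
2. *An arbitrary commutative algebra is reflexive if and only if it is a finite product of complete noetherian local algebras with residue fields finite over $k$.*

Theorems A and B and the corollaries are proved in Sections 3–5. Theorem C is proved in Section 6, which does not depend on those sections.

## 2. Preliminaries

Tensor products of dg modules are derived, and $V^*$ denotes the $k$-linear dual. We write $D^{\le n}$ and $D^{\ge n}$ for the modules with cohomology in the indicated degrees.

We use two formal facts about reflexivity.

**(R1)** Reflexivity is Morita invariant. If $\mathcal C$ is reflexive, so are $\mathcal C^{\rm op}$ and $D_{\rm fd}(\mathcal C)$ [KS, §3].

**(R2)** Suppose $D_{\rm fd}(A)=\operatorname{thick}(S)$, and let $B=\operatorname{REnd}_A(S)$ act on $S$ on the left. Then $A$ is reflexive if and only if $D_{\rm fd}(B^{\rm op})=\operatorname{thick}(S)$ and the action map $A\to\operatorname{RHom}_{B^{\rm op}}(S,S)$ is a quasi-isomorphism.

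Fact (R2) is a form of [BGO, Theorem 2.3.8]. Evaluation at $S$ identifies finite functors on $D_{\rm fd}(A)$ with $D_{\rm fd}(B^{\rm op})$, and it turns (1.1) into $\operatorname{RHom}_A(-,S)$. This functor sends $A$ to $S$, which gives (R2).

Now let $B$ be connective. We replace it by $\tau^{\le0}B$. The standard t-structure on $D(B)$ has heart $\operatorname{Mod}H^0B$. Hence the finite-dimensional simple $H^0B$-modules generate $D_{\rm fd}(B)$ as a thick subcategory.

Pseudo-coherent $B$-modules form a thick subcategory. If $Y\in D^{\le n}$ is pseudo-coherent, then $H^nY$ is finitely generated over $H^0B$. See [Lu, §7.2.4], where these modules are called almost perfect. For a module over an ordinary ring, pseudo-coherent means of type $FP_\infty$.

Call a small dg category $\mathcal A$ *positive* if $H^{<0}\mathcal A=0$ and every $H^0\mathcal A$-module is projective. The next lemma is due to Keller and Nicolás [KN]. We include a short proof.

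**Lemma 2.1.** *Let $\mathcal A$ be positive and $n\in\mathbb Z$.*

* (a) *Every $X\in D(\mathcal A)$ lies in a triangle $\sigma_{>n}X\to X\to\sigma_{\le n}X$, with outer terms in $D^{>n}$ and $D^{\le n}$. The first map is bijective on $H^{>n}$ and the second on $H^{\le n}$.*
* (b) *$\operatorname{Hom}(D^{>n},D^{\le n})=0$.*
* (c) *If $X\in D^{\ge n}$ and $Z\in D^{\le n}$, then $\operatorname{Hom}(X,Z)\to\operatorname{Hom}_{H^0\mathcal A}(H^nX,H^nZ)$ is surjective.*

*Proof.* We may take $n=0$. Every $H^0\mathcal A$-module has the form $H^0Q$, where $Q$ is a summand of a sum of representable modules. Such a $Q$ lies in $D^{\ge0}$ and satisfies $\operatorname{Hom}(Q,X)=\operatorname{Hom}(H^0Q,H^0X)$.

Put $X_0=X$. Given $X_m$, choose a map $T_m=\bigoplus_{i\ge1}Q_i[-i]\to X_m$ such that each $H^0Q_i\to H^iX_m$ is bijective. This map is surjective on $H^{\ge1}$ and bijective on $H^1$. Let $X_{m+1}$ be its cone. Then $X_m\to X_{m+1}$ is bijective on $H^{\le0}$ and zero on $H^{\ge1}$. Setting $\sigma_{\le0}X=\operatorname{hocolim}X_m$ proves (a).

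If $Z\in D^{\le0}$, then $\operatorname{Hom}(T_m,Z)=0$. So every map $X\to Z$ extends successively over the $X_m$, and hence over $\sigma_{\le0}X$. The latter is zero if $X\in D^{>0}$. This proves (b).

For (c), choose $Q\to X$ bijective on $H^0$. Its fibre lies in $D^{>0}$. A map $H^0X\to H^0Z$ defines a map $Q\to Z$, which factors through $X$ by (b). ∎

## 3. Coconnective algebras

Let $A$ be coconnective with $K=H^0A$ finite-dimensional and semisimple. Put
$$S=\sigma_{\le0}A,\qquad B=\operatorname{REnd}_A(S),\qquad \Phi=\operatorname{RHom}_A(-,S),\qquad \Psi=\operatorname{RHom}_{B^{\rm op}}(-,S).$$
Let $\eta_X:X\to\Psi\Phi X$ be the biduality map. Parts (a) and (b) of the next proposition are essentially in [KN] and [BGO, §3].

**Proposition 3.1.**

* (a) *An $A$-module with cohomology in a single degree is determined up to isomorphism by that cohomology. We have $D_{\rm fd}(A)=\operatorname{thick}(S)$.*
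* (b) *$B$ is connective. The map $H^0B\to\operatorname{End}_K(H^0S)=K$ is surjective, with kernel $\operatorname{rad}H^0B$. We have $D_{\rm fd}(B^{\rm op})=\operatorname{thick}(S)$.*
* (c) *$\Phi(D^{\ge n})\subset D^{\le-n}$ and $\Psi(D^{\le-n})\subset D^{\ge n}$.*
* (d) *If $A$ is locally proper, then $S$ is a pseudo-coherent left $B$-module.*

*Proof.* (a) By Lemma 2.1(c), an isomorphism between the cohomologies lifts to a map of modules, which is then a quasi-isomorphism. Every $K$-module occurs as the cohomology of some $\sigma_{\le0}Q$. Hence a module with finite-dimensional cohomology concentrated in degree $0$ is a summand of some $S^r$. Induction using Lemma 2.1(a) gives the second claim.

(b) Connectivity follows from Lemma 2.1(b), and surjectivity from Lemma 2.1(c). An endomorphism of $S$ that is invertible on $H^0$ is invertible, so the kernel lies in the radical. It equals the radical because $K$ is semisimple. Thus every simple left $H^0B$-module is a summand of $H^0S$, which gives the last claim.

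(c) The first inclusion is Lemma 2.1(b). The second follows from the t-structure on $D(B^{\rm op})$.

(d) Here $\sigma_{\le n}A\in\operatorname{thick}(S)$, so $\Phi(\sigma_{\le n}A)$ is perfect. The cone of $\Phi(\sigma_{\le n}A)\to\Phi(A)=S$ is $\Phi(\sigma_{>n}A)$, which lies in $D^{<-n}$. ∎

**Proof of Theorem A.** Suppose first that $H^0A$ is semisimple but infinite-dimensional. Then one of its simple factors is infinite-dimensional, and so has no nonzero finite-dimensional module. The corresponding summand of $A$ is a nonzero perfect module killed by (1.1). So $A$ is neither reflexive nor locally proper.

We may therefore assume $\dim K<\infty$. By (R2) and Proposition 3.1, $A$ is reflexive if and only if $\eta_A$ is invertible. Since $\eta_S$ is invertible, $\eta_X$ is invertible for every $X\in D_{\rm fd}(A)$.

*Sufficiency.* Let $A$ be locally proper. For every $n$ we have $\sigma_{\le n}A\in D_{\rm fd}(A)$, so
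$$\operatorname{cone}(\eta_A)\cong\operatorname{cone}(\eta_{\sigma_{>n}A}).$$
By Proposition 3.1(c), $\Psi\Phi$ preserves $D^{>n}$, so the right side lies in $D^{\ge n}$. As $n$ is arbitrary, the cone is zero.

*Necessity.* Suppose $\eta_A$ is invertible but $A$ is not locally proper. Let $n$ be least such that $V=H^nA$ is infinite-dimensional, and put $Y=\sigma_{>n-1}A$. Since $\sigma_{\le n-1}A\in D_{\rm fd}(A)$, the map $\eta_Y$ is invertible. Since $\Phi Y\in D^{\le-n}$, we have
$$H^n\Psi\Phi Y=\operatorname{Hom}_{(H^0B)^{\rm op}}\big(\operatorname{Hom}(Y,S[-n]),\,K\big).$$
By Lemma 2.1(c), taking $H^n$ gives a surjection of left $H^0B$-modules
$$\operatorname{Hom}(Y,S[-n])\twoheadrightarrow V^\vee:=\operatorname{Hom}_K(V,K).$$
Up to sign, $H^n(\eta_Y)$ sends $v$ to the functional $f\mapsto H^n(f)(v)$. It therefore factors as
$$V\longrightarrow\operatorname{Hom}_{K^{\rm op}}(V^\vee,K)\hookrightarrow H^n\Psi\Phi Y,$$
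and the first map must be surjective.

Write $V=\bigoplus V_i$ as an infinite sum of simple modules. Since $K$ is semisimple, $V^\vee=\prod V_i^\vee$ has a nonzero $K$-linear functional vanishing on $\bigoplus V_i^\vee$. This functional does not come from $V$, a contradiction. ∎

## 4. Connective algebras

Let $B$ be connective, with $\Lambda=H^0B$ and $J=\operatorname{rad}\Lambda$.

**Lemma 4.1.** *Let $S\in D_{\rm fd}(B)$, $A=\operatorname{REnd}_B(S)$ and $\widehat B=\operatorname{RHom}_{A^{\rm op}}(S,S)$. Each right $\Lambda$-module $M=H^i\widehat B$ satisfies $\bigcap_n MJ^n=0$. If $J$ is finitely generated as a left ideal, then $M$ is $J$-adically complete.*

*Proof.* Write a semifree resolution of the left $A$-module $S$ as the filtered union of its finitely generated semifree submodules $P_\alpha$. Since $S\simeq S^{**}$, we have $\widehat B\simeq(S^*\otimes_AS)^*$. Hence
$$M=\varprojlim_\alpha H^{-i}(S^*\otimes_AP_\alpha)^*$$
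is a cofiltered limit of finite-dimensional right $\Lambda$-modules. Each of these is killed by a power of $J$, which proves the first claim.

In the limit topology, $M$ is linearly compact and each element of $\Lambda$ acts continuously. If $J$ is a finitely generated left ideal, so is $J^n$; write $J^n=\sum_{j=1}^r\Lambda a_j$. Then $MJ^n=\sum_j Ma_j$ is the image of a continuous map $M^r\to M$, so it is closed. By linear compactness, a nested sequence of cosets of the $MJ^n$ has a common point. This proves completeness. ∎

### Proof of Theorem B: necessity

Suppose $B$ is reflexive.

*Step 1: there are only finitely many finite-dimensional simple $\Lambda$-modules.* Let $(S_i)$ represent their isomorphism classes, and let $\mathcal A\subset D_{\rm fd}(B)$ be the full dg subcategory on these objects. They generate $D_{\rm fd}(B)$, so finite functors on $D_{\rm fd}(B)$ are the same as finite functors on $\mathcal A$.

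The category $\mathcal A^{\rm op}$ is positive, by the t-structure and Schur's lemma. Put $F_i=\sigma_{\le0}\operatorname{RHom}_B(S_i,-)$. Then $F_i(S_j)=0$ for $j\ne i$, and $F_i(S_i)$ is $\operatorname{End}_\Lambda(S_i)$ in degree $0$.

Suppose $i_1,i_2,\dots$ are distinct indices. Then $\bigoplus_nF_{i_n}[n]$ is a finite functor, and its value on $S_{i_n}$ is nonzero in degree $-n$. But if $P$ is perfect, the cohomology of $\operatorname{RHom}_B(P,S_i)$ lies in a bounded range of degrees independent of $i$. This contradicts reflexivity.

*Step 2: (B1) and (B2).* Let $I$ be the intersection of the annihilators of the $S_i$. By Step 1, $S=\Lambda/I$ is a finite-dimensional semisimple algebra, and $D_{\rm fd}(B)=\operatorname{thick}(S)$.

The algebra $A=\operatorname{REnd}_B(S)$ is coconnective, with $H^0A=\Lambda/I$. Since $\operatorname{Perf}(A)\simeq D_{\rm fd}(B)$, it is reflexive by (R1). By Theorem A it is locally proper.

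As a left $A$-module, $S\cong\sigma_{\le0}A$ by Proposition 3.1(a). By (R2), $B^{\rm op}\simeq\operatorname{REnd}_{A^{\rm op}}(S)$. Now apply Proposition 3.1 to $A^{\rm op}$. Part (b) gives $I=J$, which proves (B1). Part (d) shows that $\Lambda/J$ is pseudo-coherent as a right $B$-module. The same argument applied to the reflexive algebra $B^{\rm op}$ gives (B2).

*Step 3: (B3).* The fibre of $B\to\Lambda/J$ is a pseudo-coherent left module in $D^{\le0}$, and its $H^0$ is $J$. So $J$ is a finitely generated left ideal. Since $B\simeq\widehat B$, Lemma 4.1 gives (B3).

### Proof of Theorem B: sufficiency

Assume (B1)–(B3). The right module $S=\Lambda/J$ generates $D_{\rm fd}(B)$. Put $A=\operatorname{REnd}_B(S)$. As above, $S\cong\sigma_{\le0}A$ as a left $A$-module, so $S$ generates $D_{\rm fd}(A^{\rm op})$, and $\widehat B$ is connective. By (R2), it remains to show that the cone $C\in D^{\le 0}(B)$ of $B\to\widehat B$ is zero.

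For a left $B$-module $Y$, consider the natural maps
$$Y\longrightarrow\widehat B\otimes_BY\xrightarrow{\ \theta_Y\ }\operatorname{RHom}_{A^{\rm op}}(S,\,S\otimes_BY).\tag{4.1}$$
The map $\theta_Y$ is invertible for perfect $Y$. Its source and target, as functors of $Y$, preserve each $D^{\le n}$; for the target this uses Lemma 2.1(b). Hence $\theta_Y$ is invertible for every pseudo-coherent $Y$.

Take $Y=S^*$. It has the same simple summands as the left module $\Lambda/J$, so it is pseudo-coherent by (B2). Approximating $S^*$ by perfect modules shows that $S\otimes_BS^*$ has finite-dimensional cohomology in each degree. Therefore the biduality map
$$S\otimes_BS^*\longrightarrow(S\otimes_BS^*)^{**}\simeq A^*$$
is an isomorphism in $D(A^{\rm op})$.

The last term of (4.1) is thus $\operatorname{RHom}_{A^{\rm op}}(S,A^*)\simeq S^*$. Under this identification, the composite (4.1) sends $\xi$ to the functional $s\mapsto\xi(s)$, so it is the identity. Hence $C\otimes_BS^*=0$, and so $C\otimes_B\Lambda/J=0$.

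Suppose $C\neq0$, and let $H=H^iC$ be its top nonzero cohomology. Then $H/HJ=H^i(C\otimes_B\Lambda/J)=0$. Consider the exact sequence
$$H^iB\xrightarrow{\ f\ }H^i\widehat B\longrightarrow H\longrightarrow H^{i+1}B.$$
Since $H=HJ$, the image of $H$ lies in $\bigcap_n(H^{i+1}B)J^n$, which is zero by (B3). So $H=\operatorname{coker}f$, and
$$H^i\widehat B=\operatorname{im}f+(H^i\widehat B)J.$$

Given $z\in H^i\widehat B$, we can therefore choose $b_n\in(H^iB)J^n$ with $z-f(b_0+\dots+b_n)\in(H^i\widehat B)J^{n+1}$. By (B3), the series $b=\sum b_n$ converges. By Lemma 4.1, $z=f(b)$. Hence $H=0$, a contradiction. ∎

## 5. Consequences

**Corollary 5.1.** *Let $B$ be connective, with $H^0B$ of at most countable dimension. Then $B$ is reflexive if and only if it is locally proper.*

*Proof.* The "if" direction is result (1) of the introduction.

Suppose $B$ is reflexive. We saw that $J$ is a finitely generated left ideal, so each $J^n/J^{n+1}$ is finite-dimensional. By (B3), $\Lambda\cong\prod_nJ^n/J^{n+1}$ as a vector space. A product of infinitely many nonzero vector spaces has uncountable dimension, so $\dim\Lambda<\infty$.

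By (B2), every object of $D_{\rm fd}(B^{\rm op})$ is pseudo-coherent. Suppose $H^0B,\dots,H^{-n+1}B$ are finite-dimensional. Then $\tau^{\le-n}B$ is pseudo-coherent, being the fibre of $B\to\tau^{>-n}B$. So $H^{-n}B$ is finitely generated over $\Lambda$, and hence finite-dimensional. Induction on $n$ completes the proof. ∎

**Proof of Corollary D.** The first statement is Theorem A, since $H^i(X;k)=H_i(X;k)^*$.

For the second, $B=C_\bullet(\Omega X;k)$ is connective with $H^0B=k[\pi_1X]$. If $B$ is locally proper, it is reflexive by result (1).

Conversely, suppose $B$ is reflexive. The trivial module $k$ is a summand of $\Lambda/J$, so it is pseudo-coherent. The fibre of $B\to k$ then shows that the augmentation ideal of $k[\pi_1X]$ is a finitely generated left ideal. Hence $\pi_1X$ is finitely generated, and so countable. Corollary 5.1 now applies. ∎

**Proof of Corollary E.** The main statement is Theorem B for $B=\Lambda$. If $\Lambda$ is left noetherian, (B2) is automatic.

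If $\Lambda$ is commutative and reflexive, then $J$ is finitely generated and $\Lambda/J$ is finite-dimensional. So $\operatorname{gr}_J\Lambda$ is noetherian, and by completeness so is $\Lambda$. The Chinese remainder theorem decomposes $\Lambda=\varprojlim\Lambda/J^n$ as required. The converse follows from the noetherian case. ∎

## 6. A proper dg algebra that is not reflexive

Fix $q\in k^\times$ that is not a root of unity. Such a $q$ exists exactly when $k$ is not algebraic over a finite field.

The idea is to take sheaves supported on a nodal rational curve in a quantum surface, and to insert a shift $[1]$ when gluing around the loop of the curve. A module in $D_{\rm fd}$ gives a coherent complex on the formal neighbourhood of the curve, as in the commutative setting of [Ef1, §2]. The shift forces this complex to have rank zero. A formal arc transverse to the curve then pairs finitely with every such module, but it is not a perfect object.

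Using a parameter of infinite order to make self-extensions finite goes back to Schulz [Sch]. Hu, Shende and Wang [HSW] recently used Schulz's ring to construct a proper dg algebra that does not cogenerate its derived category. That algebra is coconnective with semisimple $H^0$, so it is reflexive. The additional ingredient here is the shift.

### 6.1. The construction

Put
$$R=k\langle u,v\rangle/(uv-qvu),\qquad T=k\langle x^{\pm1},y\rangle/(xy-qyx).$$
These are noetherian domains of finite global dimension, with the usual monomial bases. Define homomorphisms $\alpha,\beta:R\to T$ by
$$\alpha(u)=x,\quad\alpha(v)=y,\qquad\qquad\beta(u)=y,\quad\beta(v)=x^{-1}.$$
The map $\beta$ is well defined because $yx^{-1}=qx^{-1}y$. The map $\alpha$ identifies $T$ with the Ore localisation $R[u^{-1}]$, and $\beta$ identifies it with $R[v^{-1}]$. Write $\alpha^*,\beta^*:D(R)\to D(T)$ for extension of scalars.

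Let $\mathcal D$ be the homotopy equaliser of the dg functors $\alpha^*$ and $\beta^*[1]$. Its objects are pairs
$$X=(M,\varphi),\qquad M\in D(R),\qquad\varphi:\alpha^*M\xrightarrow{\ \sim\ }\beta^*M[1].$$
Its morphism complexes are
$$\operatorname{RHom}_{\mathcal D}(X,X')=\operatorname{fib}\Big(\operatorname{RHom}_R(M,M')\to\operatorname{RHom}_T(\alpha^*M,\beta^*M'[1])\Big),\tag{6.1}$$
where the map is $f\mapsto\varphi'\circ\alpha^*f-\beta^*f[1]\circ\varphi$. Concretely, one may take $M$ semifree and $\varphi$ a homotopy equivalence. Cones and direct sums in $\mathcal D$ are computed on $M$. By (6.1), $X$ is compact whenever $M$ is perfect.

Identify $R/(v)=k[x]$ through $\alpha$, and $R/(u)=k[x^{-1}]$ through $\beta$. Also $T/(y)=k[x^{\pm1}]$. By Zariski descent, an object of $D_{\rm qc}(\mathbb P^1)$ is a triple $(U,V,\psi)$. Here $U\in D(k[x])$, $V\in D(k[x^{-1}])$, and $\psi$ is an isomorphism between their localisations to $k[x^{\pm1}]$.

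Regarded as $R$-complexes, $U$ and $V$ satisfy $\beta^*U=0$ and $\alpha^*V=0$. So we can define
$$i_*:D_{\rm qc}(\mathbb P^1)\to\mathcal D,\qquad i_*(U,V,\psi)=(U\oplus V[-1],\ \psi).$$
This functor has the right adjoint
$$i^!(M,\varphi)=\big(\operatorname{RHom}_R(R/(v),M),\ \operatorname{RHom}_R(R/(u),M)[1],\ \varphi\big).$$
Indeed, by flat base change, the two components localise to $\operatorname{RHom}_T(T/(y),\alpha^*M)$ and $\operatorname{RHom}_T(T/(y),\beta^*M[1])$, which $\varphi$ identifies. For $X=i_*(U,V,\psi)$, the restriction–coinduction adjunctions turn (6.1) into the Mayer–Vietoris complex for $\operatorname{RHom}_{\mathbb P^1}((U,V,\psi),i^!X')$.

Write $\mathcal O_\lambda$ for the skyscraper sheaf at $x=\lambda$. Define
$$\mathcal E=\mathcal O\oplus\mathcal O_1,\qquad G=i_*\mathcal E,\qquad A=\operatorname{REnd}_{\mathcal D}(G).$$
Note that $\operatorname{thick}(\mathcal E)=D^b(\operatorname{coh}\mathbb P^1)$, since it contains every $\mathcal O(n)$.

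**Lemma 6.1.** *The cohomology of $A$ lies in degrees $0,1,2$, with dimensions $4,4,2$.*

*Proof.* For an $R$-module $M$, the group $\operatorname{Hom}_R(R/(v),M)$ is the kernel of $v$. The group $\operatorname{Ext}^1_R(R/(v),M)$ is $M/Mv$, with the action of $u$ multiplied by $q$. Higher Ext groups vanish. The same holds with $u,v$ interchanged and $q$ replaced by $q^{-1}$.

Let $U,V$ be the two components of $\mathcal E$. The terms $\operatorname{RHom}_R(R/(v),U)$ and $\operatorname{RHom}_R(R/(u),V)$ of $i^!G$ glue to give $\mathcal E$ in degree $0$ and $\mathcal O\oplus\mathcal O_q$ in degree $1$. The other two terms are
$$\operatorname{RHom}_R(R/(v),V[-1])=\mathcal O_0[-2],\qquad\operatorname{RHom}_R(R/(u),U)[1]=\mathcal O_\infty.$$
Bounded coherent complexes on $\mathbb P^1$ split, so
$$i^!G\cong(\mathcal O\oplus\mathcal O_1\oplus\mathcal O_\infty)\ \oplus\ (\mathcal O\oplus\mathcal O_q)[-1]\ \oplus\ \mathcal O_0[-2].$$
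The dimensions of $(\operatorname{Hom},\operatorname{Ext}^1)$ from $\mathcal E$ to these three sheaves are $(4,2)$, $(2,1)$ and $(1,0)$. Since $A\simeq\operatorname{RHom}(\mathcal E,i^!G)$, the lemma follows. ∎

The object $G$ is compact. Let $\mathcal T\subset\mathcal D$ be the localising subcategory that it generates. By [Ke], $\operatorname{RHom}(G,-):\mathcal T\to D(A)$ is an equivalence. It identifies $\operatorname{Perf}(A)$ with $\operatorname{thick}(G)$, and $D_{\rm fd}(A)$ with
$$\mathcal T_{\rm fd}=\{X\in\mathcal T:\ \dim H^*\operatorname{RHom}(G,X)<\infty\}.$$
Every $(M,\varphi)\in\mathcal T$ satisfies $(\alpha^*M)[y^{-1}]=0$, because $G$ does.

Define a dg functor $F:\mathcal T\to D(k)$ by
$$F(M,\varphi)=\alpha^*M\otimes_TT/T(x-1).$$
This is the cone of right multiplication by $x-1$ on $\alpha^*M$. We will show that $F$ is a finite functor on $\mathcal T_{\rm fd}$ that is not in the image of (1.1).

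### 6.2. Objects of $\mathcal T_{\rm fd}$ have rank zero

Let $\widehat R$ be the $uv$-adic completion of $R$, and $\widehat T$ the $y$-adic completion of $T$. The elements $uv$ and $y$ are normal non-zero-divisors. Both completions are noetherian, since their associated graded rings are skew polynomial rings over noetherian rings. The ring $\widehat T$ consists of the series $\sum_{j\ge0}y^jf_j(x)$ with $f_j\in k[x^{\pm1}]$, and it is a domain.

Each of $\alpha(uv)$ and $\beta(uv)$ generates the ideal $(y)$. So $\alpha$ and $\beta$ extend to maps $\widehat R\to\widehat T$. These extensions are injective, because they send distinct monomials to nonzero multiples of distinct monomials. Thus $\widehat R$ is also a domain, and both maps extend to the Ore skew fields of fractions, $Q_R\to Q_T$.

Let $(\Gamma,g)$ be either $(R,uv)$ or $(T,y)$. Call a $\Gamma$-module *good* if it is $g$-adically complete and $g$ acts injectively on it. The completion of a free module is good, and completion does not change its reductions modulo the powers of $g$.

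**Lemma 6.2.** *Let $C$ be a complex of good modules. If $H^j(C/Cg)$ is finitely generated over $\Gamma$, then $H^jC$ is finitely generated over $\widehat\Gamma$. If $H^j(C/Cg)=0$, then $H^jC=0$.*

*Proof.* Since $\Gamma$ is noetherian, we can choose cocycles $z_1,\dots,z_r$ that generate the image of $H^jC\to H^j(C/Cg)$. In the second case take $r=0$.

Any cocycle $z\in C^j$ can be written as $z=\sum_i z_ia_i+dc+z'g$. Here $z'$ is again a cocycle, since $g$ acts injectively. Iterating and using completeness gives
$$z=\sum_iz_i\Big(\sum_na_{i,n}g^n\Big)+d\Big(\sum_nc_ng^n\Big).$$
So the $z_i$ generate $H^jC$. ∎

Let $W$ be the $\widehat T$-bimodule $T[y^{-1}]/T=\widehat T[y^{-1}]/\widehat T$. Call a $\widehat T$-module $H$ *torsion* if $H\otimes_{\widehat T}Q_T=0$.

**Proposition 6.3.** *Let $X=(M,\varphi)\in\mathcal T_{\rm fd}$. Then*
$$\alpha^*M[1]\cong P'\otimes_{\widehat T}W\quad\text{in }D(T),$$
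*where $P'$ is a bounded above complex of free $\widehat T$-modules whose total cohomology is finitely generated and torsion.*

*Proof. Step 1: coherence modulo $uv$.* The complex $\operatorname{RHom}(\mathcal E,i^!X)$ has finite-dimensional cohomology. Hence so does $\operatorname{RHom}(\mathcal O(n),i^!X)$ for every $n$. By Beilinson's resolution of the diagonal [Be], $i^!X\in D^b(\operatorname{coh}\mathbb P^1)$.

We have $\operatorname{RHom}_R(R/(v),M)=M\otimes_R(Rv^{-1}/R)[-1]$, and similarly for $u$. So $M\otimes_R(Rv^{-1}/R)$ and $M\otimes_R(Ru^{-1}/R)$ have finitely generated total cohomology.

The bimodule $R/(uv)$ is an extension of $R/(v)$ by $(v)/(uv)$. Up to twisting the right action by an automorphism, these two bimodules are $Rv^{-1}/R$ and $Ru^{-1}/R$. Therefore $M\otimes_RR/(uv)$ has finitely generated total cohomology.

*Step 2: completion.* Take $M$ semifree, and let $\widehat M$ be its termwise completion. By Step 1 and Lemma 6.2, $\widehat M$ has finitely generated total cohomology over $\widehat R$. Choose a quasi-isomorphism $P\to\widehat M$, where $P$ is a bounded above complex of finitely generated free $\widehat R$-modules.

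Since $uv$ acts injectively on both complexes, $P/Puv\to M/Muv$ is a quasi-isomorphism. Both sides are semifree over $R/(uv)$, so it is a homotopy equivalence.

For $\gamma\in\{\alpha,\beta\}$, there is an induced map
$$P\otimes_{\widehat R,\gamma}\widehat T\longrightarrow\widehat{\gamma^*M}.\tag{6.2}$$
Modulo $y$, it is the base change of that homotopy equivalence along $R/(uv)\to T/(y)$. Lemma 6.2, applied to its cone, shows that (6.2) is a quasi-isomorphism.

The homotopy equivalence $\varphi$ induces a homotopy equivalence of completions. We obtain
$$P\otimes_{\widehat R,\alpha}\widehat T\ \cong\ \big(P\otimes_{\widehat R,\beta}\widehat T\big)[1]\quad\text{in }D(\widehat T).\tag{6.3}$$

*Step 3: ranks.* Let $r_j=\dim_{Q_R}H^j(P\otimes_{\widehat R}Q_R)$. Extension of skew fields preserves dimensions, so
$$\dim_{Q_T}H^j(P\otimes_{\widehat R,\gamma}Q_T)=r_j\qquad\text{for }\gamma=\alpha\text{ and for }\gamma=\beta.$$
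Thus (6.3) gives $r_j=r_{j+1}$ for all $j$. Since $P$ is bounded above, every $r_j$ is zero. So $P'=P\otimes_{\widehat R,\alpha}\widehat T$ has torsion cohomology.

Modulo $y$, the complex $\widehat{\alpha^*M}$ is the localisation $(M/Muv)[u^{-1}]$, which has finitely generated total cohomology. By Lemma 6.2 and (6.2), so does $P'$.

*Step 4: recovering $\alpha^*M$.* Put $C=\alpha^*M$. Since $C[y^{-1}]$ is acyclic,
$$C[1]\ \cong\ C[y^{-1}]/C\ =\ \widehat C[y^{-1}]/\widehat C\ \cong\ P'[y^{-1}]/P'\ =\ P'\otimes_{\widehat T}W.$$
The second isomorphism holds because (6.2) is a quasi-isomorphism between complexes on which $y$ acts injectively. ∎

### 6.3. The functor $F$ is finite

Right multiplication by $x-1$ is injective on $W=\bigoplus_{n\ge1}y^{-n}k[x^{\pm1}]$. Let $N$ be its cokernel, a left $\widehat T$-module. It has flat dimension at most $2$, since $W$ has flat dimension at most $1$. The classes $e_n$ of $y^{-n}$, for $n\ge1$, form a basis of $N$. With the convention $e_n=0$ for $n\le0$, the action is
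$$xe_n=q^{-n}e_n,\qquad ye_n=e_{n-1}.$$

**Lemma 6.4.** *If $H$ is a finitely generated torsion $\widehat T$-module, then each $\operatorname{Tor}^{\widehat T}_i(H,N)$ is finite-dimensional.*

*Proof.* Let $s=\sum_{j\ge m}y^jf_j(x)$ with $f_m\ne0$. Then
$$se_n=f_m(q^{-n})\,e_{n-m}+(\text{terms of smaller index}).$$
Since $q$ is not a root of unity, there is $n_0\ge m$ with $f_m(q^{-n})\ne0$ for all $n>n_0$.

Let $N_r$ be the span of $e_1,\dots,e_r$. By triangularity, $s$ induces a bijection $N/N_{n_0}\to N/N_{n_0-m}$. So $s:N\to N$ has finite-dimensional kernel and cokernel. This proves the lemma for $H=\widehat T/s\widehat T$.

In general there is an exact sequence $0\to H''\to H'\to H\to0$, where $H'$ is a finite sum of modules $\widehat T/s\widehat T$ with $s\neq0$. The module $H''$ is again finitely generated and torsion. The exact sequences
$$\operatorname{Tor}_i(H',N)\to\operatorname{Tor}_i(H,N)\to\operatorname{Tor}_{i-1}(H'',N)$$
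prove the lemma by induction on $i$. ∎

For $X\in\mathcal T_{\rm fd}$, Proposition 6.3 gives $F(X)[1]\cong P'\otimes_{\widehat T}N$. The complex $P'$ has finitely many nonzero cohomology modules, all finitely generated and torsion. By Lemma 6.4 and the finite flat dimension of $N$, the total cohomology of $F(X)$ is finite-dimensional. Hence $F$ is a finite functor on $\mathcal T_{\rm fd}\simeq D_{\rm fd}(A)$.

### 6.4. The functor $F$ does not come from a perfect module

For $\lambda\in k^\times$, put $X_\lambda=i_*\mathcal O_\lambda\in\operatorname{thick}(G)\subset\mathcal T_{\rm fd}$. Let $k_\lambda$ be the one-dimensional $T$-module on which $x=\lambda$ and $y=0$. Then $F(X_\lambda)$ is the cone of $\lambda-1$ on $k$, so it is nonzero exactly when $\lambda=1$.

Suppose that $F\cong\operatorname{RHom}(Z,-)$ on $\mathcal T_{\rm fd}$, for some $Z=(M,\varphi)\in\operatorname{thick}(G)$. Put
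$$L=\alpha^*M,\qquad L_0=L\otimes_TT/(y),\qquad H=H^*L.$$
The complex $L$ is perfect, and $H$ is killed by a power of $y$.

The $R$-complex underlying $X_\lambda$ is $\alpha_*k_\lambda\oplus\beta_*k_\lambda[-1]$, where $\alpha_*$ and $\beta_*$ denote restriction of scalars. So for the pair $(Z,X_\lambda)$, the source of the map in (6.1) has two summands. By adjunction, each maps isomorphically onto the target. Hence
$$\operatorname{RHom}(Z,X_\lambda)\cong\operatorname{RHom}_T(L,k_\lambda)\cong\operatorname{RHom}_{k[x^{\pm1}]}(L_0,k_\lambda).$$

Thus the perfect $k[x^{\pm1}]$-complex $L_0$ has nonzero fibre at $\lambda\in k^\times$ exactly when $\lambda=1$. In particular, $H^*L_0$ is finite-dimensional, and $q^n$ is an eigenvalue of $x$ on it exactly when $n=0$.

Now use the triangle $L\otimes_T(y)\to L\to L_0$. It shows that $H/Hy$ embeds in $H^*L_0$. Since $y$ acts nilpotently on $H$, it follows that $H$ is finite-dimensional.

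Let $H_{(n)}\subset H$ be the generalised eigenspace of $x$ with eigenvalue $q^n$. Since $yx=q^{-1}xy$, the corresponding eigenspace of $H^*(L\otimes_T(y))=H\otimes y$ is $H_{(n+1)}\otimes y$. Taking generalised eigenspaces in the long exact sequence gives
$$y:H_{(n+1)}\to H_{(n)}\ \text{ is bijective}\quad\Longleftrightarrow\quad n\ne0.\tag{6.4}$$

The powers of $q$ are distinct, so $H_{(n)}=0$ for $|n|\gg0$. The bijections in (6.4) for $n\geq1$ then give $H_{(1)}=0$, and those for $n\le-1$ give $H_{(0)}=0$. So $H_{(1)}\to H_{(0)}$ is bijective, contradicting (6.4).

Hence $F$ is not in the essential image of (1.1), and $A$ is not reflexive.

### 6.5. End of the proof of Theorem C

The functor $F$ preserves direct sums on $\mathcal T\simeq D(A)$. So $F\cong-\otimes_AY$, where $Y$ is the left $A$-module $F(G)$. The module $Y$ is not perfect, since otherwise its $A$-dual would corepresent $F$.

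Suppose $j:A\to\mathcal C$ is fully faithful, with $\mathcal C$ proper and reflexive. Let $j_!$ denote induction of left modules. Then
$$M\longmapsto F(M|_A)=M\otimes_{\mathcal C}j_!Y$$
is a finite functor on $D_{\rm fd}(\mathcal C)$. It is therefore isomorphic to $\operatorname{RHom}(P,-)$ for some perfect $P$.

Since $\mathcal C$ is proper, the representable modules lie in $D_{\rm fd}(\mathcal C)$. Restricting to them shows that $j_!Y$ is the dual of $P$, and so is compact. But $j_!$ is fully faithful and preserves direct sums, so $Y$ is compact. This contradiction completes the proof of Theorem C. ∎

In particular, $\operatorname{Perf}(A)$ does not embed in a smooth proper dg category. The first proper dg categories with this weaker property were constructed by Efimov [Ef2].
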